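\documentclass{article}

\usepackage{mathtools,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dd}{\,\rd}
\newcommand{\kl}[2]{\operatorname{D}(#1\,\|\,#2)}
\newcommand{\FI}[2]{\operatorname{FI}(#1\,\|\,#2)}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ent}{Ent}

\title{Reweighted information inequalities by summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a shorter proof of Niles-Weed's reweighted transport-information and log-Sobolev inequalities for mixtures. Once the inequality for each component is written for unnormalized densities, the inequality for the mixture is obtained by adding them up. No conditional measures are constructed, and only the definition of the transport cost is used. The hypotheses, constants, and explicit weights are those of the original theorems.
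\end{abstract}

\section{Introduction}
Langevin algorithms reach small relative Fisher information in polynomial time for smooth targets, even multimodal ones~\cite{BCESZ,CW}.
Niles-Weed~\cite{NW} explained what this guarantee means when the target is a mixture $\pi=\sum_i w_i\pi_i$ of well-behaved components: if $\FI{\mu}{\pi}$ is small, then $\mu$ is near some mixture $\sum_i\lambda_i\pi_i$, in transport cost or in relative entropy.
This note simplifies the proof.

The argument is easiest to see for Gaussians $\pi_i$ with identity covariance.
Each of them satisfies $W_2^2(\nu,\pi_i)\le 4\FI{\nu}{\pi_i}$.
If $W_2^2$ also denotes the quadratic transport cost between finite measures of equal mass, this reads
\[
W_2^2\big(f\pi_i,\ \pi_i(f)\,\pi_i\big)\le 4\int|\nabla\sqrt f|^2\dd\pi_i\,.
\]
Here $f\ge0$ need not integrate to one, so the \emph{same} function $f=\rd\mu/\rd\pi$ can be used for every $i$.
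Multiply by $w_i$ and sum.
Since a sum of couplings is a coupling of the sums,
\[
W_2^2\Big(\mu,\ \sum_i w_i\pi_i(f)\,\pi_i\Big)\le 4\int|\nabla\sqrt f|^2\dd\pi=4\FI{\mu}{\pi}\,.
\]
This is the reweighted inequality, and the sum has produced the new weights.
The general theorem has a convex function of the transport cost on the left, and follows by the same summation for each line below that function.

\section{Preliminaries and prior work}
The setting is that of~\cite{NW}.
Let $\cX$ be a Polish space, and let $\cE,\cE_1,\dots,\cE_m$ be the Dirichlet forms of symmetric Markov semigroups with invariant probability measures $\pi,\pi_1,\dots,\pi_m$.

\begin{assumption}\label{assume}
There are weights $w_i>0$ with $\pi=\sum_i w_i\pi_i$ such that every $g\in\Dom(\cE)$ lies in each $\Dom(\cE_i)$ and satisfies $\sum_i w_i\cE_i(g,g)\le\cE(g,g)$.
\end{assumption}

\begin{definition}
The Fisher information $\FI{\mu}{\pi}$ equals $\cE(\sqrt f,\sqrt f)$ if $\mu=f\pi$ with $\sqrt f\in\Dom(\cE)$, and $+\infty$ otherwise.
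Replacing $\cE$ by $\cE_i$ defines $\FI{\cdot}{\pi_i}$.
\end{definition}

\begin{definition}
Fix a lower-semicontinuous cost $c:\cX^2\to[0,\infty]$.
For finite measures $\rho,\sigma$ of equal mass, $T_c(\rho,\sigma)$ is the infimum of $\int c\dd\gamma$ over their couplings, that is, over nonnegative measures $\gamma$ on $\cX^2$ with marginals $\rho$ and $\sigma$.
\end{definition}

Let $\alpha:[0,\infty)\to[0,\infty]$ be nondecreasing, convex, and lower-semicontinuous, with $\alpha(0)=0$, and set $\alpha(\infty):=\sup\alpha$.
The inequalities that a component may satisfy are, for all probability measures $\nu$,
\begin{align}
\alpha(T_c(\nu,\pi_i))&\le\FI{\nu}{\pi_i}\,,\tag{$T_cI$}\label{ti}\\
\kl{\nu}{\pi_i}&\le C\,\FI{\nu}{\pi_i}\,,\tag{LSI}\label{lsi}\\
\kl{\nu}{\pi_i}&\le C'\,\cE_i\Big(\frac{\rd\nu}{\rd\pi_i},\log\frac{\rd\nu}{\rd\pi_i}\Big)\,,\tag{MLSI}\label{mlsi}
\end{align}
where $\operatorname{D}$ is the relative entropy.
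We use the familiar fact that $\alpha$ is the supremum of the lines $t\mapsto st-b$, $s\ge0$, lying below it.\footnote{A proper lower-semicontinuous convex function on $\RR$ is the supremum of its affine minorants~\cite[Theorem 12.1]{Roc}. Apply this to $\alpha$ extended by zero to $t<0$, which forces $s\ge0$. The identity extends to $t=\infty$, with $0\cdot\infty=0$, by taking the supremum over $t$.}

\subsection{Prior work}
Theorems~\ref{thm:ti} and~\ref{thm:lsi}, including the formula for the weights, are Theorems~3.1 and~3.3 of~\cite{NW}, and we know of no other earlier proof of the former.
The proof there builds a probability measure $\mu_i$ for each component, checks that these decompose $\mu$, and computes their densities.
It then applies joint convexity of $\alpha\circ T_c$ or of relative entropy, and converts the Fisher informations of the $\mu_i$ back into that of $\mu$.
The entropy case also needs a chain-rule computation.

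We dispense with the $\mu_i$, the computations involving them, and the cited convexity theorems.
The original proof is already elementary, so the saving is modest, and the underlying mechanism is shared: the fact that couplings add is also the reason $T_c$ is convex.
Our use of lines relies on the lower semicontinuity of $\alpha$, which \cite{NW} assumes but does not need at this point.

The ingredients have precedents.
A dual form of inequality~\eqref{eq:hom} below, for a single measure, appears in the proof of the Feynman--Kac characterization of~\eqref{ti} by Guillin, L\'eonard, Wu, and Yao~\cite[Section 2.2]{GLWY}.
Summing log-Sobolev inequalities over components is a standard step in decomposition arguments~\cite{JSTV,CM,Sch}, and Liu et al.~\cite{LMRRW} use such decompositions to study measures with small entropy production.
Assumption~\ref{assume} and the Poincar\'e version of the theorem come from Koehler, Lee, and Vuong~\cite{KLV}.
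The last step in the proof of Theorem~\ref{thm:lsi} is the usual monotonicity argument for the EM algorithm~\cite{DLR}.

\subsection{Notation}
We write $\cP(\cX)$ for the Borel probability measures, $\rho(f)$ for $\int f\dd\rho$, and $\cC$ for the convex hull of $\pi_1,\dots,\pi_m$.
The quantities $T_c(\mu,\cC)$ and $\kl{\mu}{\cC}$ are infima over $\cC$.
Given $\mu=f\pi\in\cP(\cX)$, put
\[
\lambda_i:=w_i\,\pi_i(f)\,,\qquad\tilde\pi:=\sum_i\lambda_i\pi_i\,.
\]
Then $\sum_i\lambda_i=\pi(f)=1$, so $\tilde\pi\in\cC$.

\section{Main results}
We begin with the transport-information inequality.

\begin{theorem}[Niles-Weed]\label{thm:ti}
Under Assumption~\ref{assume}, if every $\pi_i$ satisfies~\eqref{ti}, then
\[
\alpha(T_c(\mu,\cC))\le\FI{\mu}{\pi}\qquad\forall\mu\in\cP(\cX)\,.
\]
When $\mu\ll\pi$, the bound holds with $\tilde\pi$ in place of $\cC$.
\end{theorem}

\begin{proof}
Fix a line $t\mapsto st-b$ below $\alpha$, with $s\ge0$.
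For all $f\ge0$ with $\sqrt f\in\Dom(\cE_i)$,
\begin{equation}\label{eq:hom}
s\,T_c\big(f\pi_i,\ \pi_i(f)\,\pi_i\big)-b\,\pi_i(f)\le\cE_i(\sqrt f,\sqrt f)\,.
\end{equation}
Indeed, \eqref{ti} gives this when $\pi_i(f)=1$, and every term is $1$-homogeneous in $f$ and vanishes when $\pi_i(f)=0$.

We may assume $\FI{\mu}{\pi}<\infty$.
Take $f=\rd\mu/\rd\pi$, multiply~\eqref{eq:hom} by $w_i$, and sum.
Whenever $\gamma_i$ couples $f\pi_i$ with $\pi_i(f)\pi_i$ for each $i$, the measure $\sum_i w_i\gamma_i$ couples $\mu$ with $\tilde\pi$, so
\[
s\,T_c(\mu,\tilde\pi)-b\le\sum_i w_i\,\cE_i(\sqrt f,\sqrt f)\le\FI{\mu}{\pi}\,.
\]
The supremum over lines gives $\alpha(T_c(\mu,\cC))\le\alpha(T_c(\mu,\tilde\pi))\le\FI{\mu}{\pi}$.
\end{proof}

\begin{remark}
The components need only share the slope $s$: intercepts $b_i$ sum to $\sum_i\lambda_ib_i$.
For example, if $W_1^2(\cdot,\pi_i)\le4C_i^2\,\FI{\cdot}{\pi_i}$ with $C_i>0$, we can take $b_i=C_i^2s^2$ and optimize over $s$ to get
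\[
W_1^2(\mu,\tilde\pi)\le4\Big(\sum_i\lambda_iC_i^2\Big)\FI{\mu}{\pi}\,.
\]
The largest constant is thus replaced by an average.
\end{remark}

The log-Sobolev inequalities can be summed in the same way.

\begin{theorem}[Niles-Weed]\label{thm:lsi}
Under Assumption~\ref{assume}, if every $\pi_i$ satisfies~\eqref{lsi}, then for all $\mu=f\pi\in\cP(\cX)$,
\[
\kl{\mu}{\cC}\le\kl{\mu}{\tilde\pi}\le\kl{\mu}{\pi}-\kl{\lambda}{w}\le C\,\FI{\mu}{\pi}\,.
\]
If instead every $\pi_i$ satisfies~\eqref{mlsi} and $\sum_i w_i\cE_i(f,\log f)\le\cE(f,\log f)$, the same holds with $C'\cE(f,\log f)$ as the last term.
\end{theorem}

When $\mu\not\ll\pi$, both $\kl{\mu}{\pi}$ and $\FI{\mu}{\pi}$ are infinite and there is nothing to bound.

\begin{proof}
Let $\Ent_i(f):=\pi_i(f\log f)-\pi_i(f)\log\pi_i(f)$.
This is $1$-homogeneous in $f$, and so is $\cE_i(f,\log f)$, because $\cE_i(f,1)=0$.
Hence \eqref{lsi} and \eqref{mlsi} bound $\Ent_i(f)$ by $C\cE_i(\sqrt f,\sqrt f)$ and $C'\cE_i(f,\log f)$, respectively.
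Summing gives the last inequality in both cases, since by the definition of $\lambda$,
\[
\sum_i w_i\Ent_i(f)=\kl{\mu}{\pi}-\kl{\lambda}{w}\,.
\]

For the middle inequality, let $p_i:=w_i\,\rd\pi_i/\rd\pi$, so that $\sum_ip_i=1$, $\mu(p_i)=\lambda_i$, and $q:=\rd\tilde\pi/\rd\pi=\sum_ip_i\,\pi_i(f)$.
If $\lambda_i=0$, then $p_i=0$ $\mu$-a.e.
Thus $\log q$ is bounded $\mu$-a.e., $\rd\mu/\rd\tilde\pi=f/q$, and $\kl{\mu}{\tilde\pi}=\kl{\mu}{\pi}-\mu(\log q)$.
By concavity of the logarithm,
\[
\mu(\log q)\ge\sum_{i:\lambda_i>0}\mu(p_i)\log\pi_i(f)=\kl{\lambda}{w}\,.\qedhere
\]
\end{proof}

\section{Duality and continuous mixtures}
The proofs above are complete as they stand.
We close by noting that~\eqref{eq:hom} can be integrated as well as summed.
To avoid choosing couplings measurably, we use Kantorovich duality~\cite[Theorem 5.10]{Vil}: for $\mu,\nu\in\cP(\cX)$, the cost $T_c(\mu,\nu)$ is the supremum of $\mu(u)+\nu(v)$ over bounded continuous $u,v$ with $u(x)+v(y)\le c(x,y)$.

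\begin{theorem}
Let $\pi=\int\pi_z\,w(\rd z)$ for a probability measure $w$ and a probability kernel $(\pi_z)$, where each $\pi_z$ satisfies~\eqref{ti} for a Dirichlet form $\cE_z$.
Suppose that each Borel $g\in\Dom(\cE)$ lies in $\Dom(\cE_z)$ for $w$-a.e.\ $z$, with $z\mapsto\cE_z(g,g)$ measurable and $\int\cE_z(g,g)\,w(\rd z)\le\cE(g,g)$.
Then for all $\mu=f\pi\in\cP(\cX)$,
\[
\alpha(T_c(\mu,\tilde\pi))\le\FI{\mu}{\pi}\,,\qquad\text{where }\tilde\pi:=\int\pi_z(f)\,\pi_z\,w(\rd z)\,.
\]
\end{theorem}

\begin{proof}
Assume $\FI{\mu}{\pi}<\infty$, and fix a line and a pair $u,v$ as above.
Every coupling of $f\pi_z$ with $\pi_z(f)\pi_z$ costs at least $\pi_z(uf)+\pi_z(f)\pi_z(v)$, so~\eqref{eq:hom} gives, for $w$-a.e.\ $z$,
\[
s\big(\pi_z(uf)+\pi_z(f)\,\pi_z(v)\big)-b\,\pi_z(f)\le\cE_z(\sqrt f,\sqrt f)\,.
\]
Integrating in $z$ yields $s(\mu(u)+\tilde\pi(v))-b\le\FI{\mu}{\pi}$.
Take the supremum over pairs and then over lines.
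\end{proof}

\end{document}
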